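# Unbiased Harmonization of Subgroup-Specific Treatment Effects with Binary Outcomes: Exact Estimators and a Sharp Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Harmonized estimators use external control data to sharpen the subgroup analyses of a randomized trial while reproducing its overall treatment effect estimate. For binary outcomes, their protection against a systematic distortion of the external data is asymptotic and holds only to first order in the size of the distortion. We remove both restrictions. Harmonization by conditioning is exactly unbiased for every distortion and every sample size. A finite-sample inequality, valid for any number of small subgroups, shows that it realizes nearly all of the variance reduction allowed by the Cramér–Rao bound. In logistic regression with discrete covariates it is asymptotically efficient. With $d\ge1$ continuous covariates, no exactly unbiased estimator can improve on the information bound of the trial alone, but a doubly exponentially small bias suffices for full efficiency. Let $N$ be the total sample size and $H$ the average conditional entropy of the outcomes. If borrowing may add a conditional bias of $\exp(-e^{rN})$, the whole efficiency gain is attainable when $r<H/d$, and none of it when $r>H/d$.

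## 1 Introduction

A randomized controlled trial (RCT) that is sized for an overall comparison usually contains few patients in each biomarker subgroup. External control (EC) data can reduce the resulting uncertainty. They can also introduce bias, and they can produce subgroup estimates that contradict the primary analysis.

Schwartz, Saha, Ventz and Trippa (2023) address both problems by *harmonization*. They shift a vector of pooled subgroup estimates until its prevalence-weighted average equals the RCT-only estimate of the overall effect. Their analysis rests on the systematic distortion mechanism (SDM) assumption, under which external and randomized controls differ by the same amount $\delta$ in every subgroup. In linear models a bias-directed (BD) shift is then exactly unbiased (their Proposition 3). In logistic regression they show that the limiting bias is $o(|\delta|)$ as $\delta\to0$, for a fixed number of large subgroups (their Proposition 5).

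The remainder can matter. Take two equally prevalent subgroups with control response rates $0.2$ and $0.8$, let $\delta=1$ on the logit scale, and let 90% of the controls in each subgroup be external. The BD estimates then converge to values that are each four percentage points from the truth.

Other methods estimate the distortion. Li et al. (2023) derive semiparametric efficiency bounds for data sources that differ by a parametric tilt, including a constant log-odds shift. Liu et al. (2025) model the difference between the conditional means, and Shan et al. (2026) also allow for distribution shift. These methods have large-sample guarantees, as does logistic regression with a study indicator. Rosenman et al. (2020) and Yao and Yin (2026) instead accept some bias in exchange for lower variance.

We ask whether the linear result has a full counterpart for binary outcomes. That is, can an estimator be harmonized, exactly unbiased for all $\delta$, and efficient? Our answer has three parts.

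(a) *Exact harmonization.* Conditioning on a sufficient statistic gives a harmonized, unbiased estimator in every canonical generalized linear model (Proposition 1). For stratified binary data we compare its variance with the Cramér–Rao bound at all sample sizes (Proposition 2).

(b) *Discrete covariates.* In logistic regression this estimator is efficient, so the answer is yes (Proposition 4).

(c) *Continuous covariates.* The answer is no, but only by a doubly exponentially small margin. For the conditional bias we determine the exact exponent (Propositions 4 and 5).

Proposition 1 applies the theorem of Lehmann and Scheffé (1950), and the conditional distributions involved are those of exact tests (Zelen 1971; Hirji et al. 1987). Portnoy (1977) proved that minimum variance unbiased estimators are asymptotically efficient in lattice exponential families, and (b) is a regression version of his result. Approximate conditioning has been used for testing by Pierce and Peters (1999) and Barber and Janson (2022). To our knowledge the finite-sample inequality in (a) and the results in (c) are new. Proofs are in the Supplementary Material.

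## 2 Conditionally harmonized estimates of subgroup-specific treatment effects

There are $K\ge2$ subgroups. Subgroup $k$ contains $n_{k,1}$ treated patients, $n_{k,0}$ randomized controls and $n_{k,e}$ external controls, and $N$ is the total number of patients. As in Schwartz et al., the two arms have the same subgroup proportions, $n_{k,t}/n_{\cdot,t}=\pi_k$ for $t=0,1$.

Patient $i$ has outcome $Y_i$, subgroup $W_i$, treatment $T_i$, EC indicator $E_i$ and covariates $X_i$. We write $Z$ for the design, that is, all variables other than the outcomes. Within a subgroup, the covariates have the same distribution in both arms of the trial. The target is $\theta=(\theta_1,\dots,\theta_K)$, where $\theta_k$ is the difference between the mean outcomes under treatment and control in subgroup $k$ of the RCT population.

Given $Z$, the outcomes are independent and follow a generalized linear model with canonical link and known dispersion:

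$$
E(Y_i\mid Z)=g\big(\nu_{W_i}+\eta_{W_i}T_i+\delta E_i+\beta^\top X_i\big)=g(\vartheta^\top z_i).\tag{1}
$$

The parameter $\vartheta$ ranges over an open set. The single coefficient $\delta$ expresses the SDM assumption. In this section $z_i$ may also contain interactions.

### 2.1 Conditional harmonization

Let $\hat\theta^{(r)}$ be the primary estimate of the overall effect. We call an estimator $\hat\theta$ *harmonized* if $\pi^\top\hat\theta=\hat\theta^{(r)}$. We start from a *baseline* $\tilde\theta$ that is unbiased, harmonized, and based only on the RCT. For example, if $\hat\theta^{(r)}$ is the overall difference in means, we can take $\tilde\theta_k=\bar Y_{k,1}-\bar Y_{k,0}$.

The *added bias* of $\hat\theta$ is $E(\hat\theta-\tilde\theta\mid Z)$. Its average over $Z$ is the ordinary bias $E(\hat\theta)-\theta$.

Let $S=\sum_i z_iY_i$, and let $C_k$ be the sum of the outcomes of the randomized controls in subgroup $k$. The *conditionally harmonized estimator* is

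$$
\hat\theta^c_k=\tilde\theta_k+\frac{R_k}{n_{k,0}},\qquad R_k=C_k-E(C_k\mid S,Z).\tag{2}
$$

Because $S$ is sufficient, (2) involves no unknown parameter.

**Proposition 1.** *Under model (1), the following hold for every design and every $\vartheta$.*

*(a) The estimator $\hat\theta^c$ is harmonized and has zero added bias. In particular $E(\hat\theta^c)=\theta$.*

*(b) Let $\tilde\theta$ be the vector of differences in means. Then $\hat\theta^c$ has the smallest conditional covariance matrix among estimators whose added bias is identically zero. Without covariates, it is the minimum variance unbiased estimator of $\theta$.*

*(c) For that baseline, with normal outcomes and no covariates, $\hat\theta^c$ equals the BD estimator of Schwartz et al. computed from the pooled means.*

Thus (2) extends BD harmonization. Agreement with the primary analysis is automatic, because $\sum_kC_k$ is a function of $S$.

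### 2.2 Variance with binary outcomes and small subgroups

Suppose that the outcomes are binary and the patients fall into strata $s=1,\dots,J$. Each stratum lies within a subgroup, and the strata may be the subgroups themselves. Response rates under treatment are unrestricted. The numbers of responders among the randomized and external controls are

$$
A_s\sim\mathrm{Bin}(n_s,p_s),\qquad B_s\sim\mathrm{Bin}(m_s,q_s),\qquad \operatorname{logit}q_s=\operatorname{logit}p_s+\delta,
$$

with $n_s,m_s\ge1$ and arbitrary $p_s\in(0,1)$. Moments in this subsection and the next are conditional on $Z$.

Given $S$, the totals $t_s=A_s+B_s$ and $\sum_sA_s$ are fixed, and

$$
P(A=x\mid S)\propto\prod_s\binom{n_s}{x_s}\binom{m_s}{t_s-x_s}.\tag{3}
$$

Hence (2) can be computed by multiplying $J$ polynomials. Define

$$
a_s=n_sp_s(1-p_s),\qquad b_s=m_sq_s(1-q_s),\qquad
\frac1{v_s}=\frac1{a_s}+\frac1{b_s},\qquad
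\frac1{w_s}=\frac1{v_s}+\frac{4\sinh^2(\delta/2)}{n_sm_s}.
$$

Let $\Omega=\sum_sw_s$ and $\Gamma_w(c)=\min_{t}\sum_sw_s(c_s-t)^2$, and define $\Gamma_v$ in the same way. For $c\in\mathbb R^J$, the variance reduction obtained by conditioning is

$$
G(c)=\operatorname{Var}(c^\top A)-\operatorname{Var}\{E(c^\top A\mid S)\}.
$$

Taking $c_s=1\{s\subset k\}/n_{k,0}$ gives $\operatorname{Var}(\bar Y_{k,1}-\bar Y_{k,0})-\operatorname{Var}(\hat\theta^c_k)$ for the difference-in-means baseline.

**Proposition 2.** *The largest reduction allowed by the Cramér–Rao bound is $\Gamma_v(c)$. For all $J\ge2$, all sample sizes and all parameter values,*

$$
\Gamma_v(c)\ \ge\ G(c)\ \ge\ \frac{\Omega}{\Omega+1}\,\Gamma_w(c)\ \ge\ \frac{\Omega}{\Omega+1}\left\{1+\frac{\sinh^2(\delta/2)}{\min_s(n_s+m_s)}\right\}^{-1}\Gamma_v(c).
$$

The quantity $\Omega$ accumulates over strata, so it is large in a large trial even if every stratum has one randomized control. The other factor depends on the *combined* number of controls in a stratum, so external data alone can bring it close to one. By Proposition 1(b), no unbiased estimator recovers the remaining loss.

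The proof replaces $\Omega+1$ by $\Omega+\rho$, for an explicit $\rho\le1$. As an illustration, take ten subgroups, each with 5 randomized and 50 external controls, with $p_s=1/2$ and $\delta=1$. Here $\rho<0.022$. A control response rate has variance $0.05$ when it is estimated from the RCT alone. After conditioning, the variance is at most $0.01035$, while the Cramér–Rao bound exceeds $0.01007$.

### 2.3 Violations of the SDM assumption

The next result bounds the bias when the distortion varies across strata.

**Proposition 3.** *In the setting of Section 2.2, suppose that $\operatorname{logit}q_s=\operatorname{logit}p_s+\delta_s$. For all sample sizes, the added bias of each $\hat\theta^c_k$ is at most $(\max_s\delta_s-\min_s\delta_s)/4$ in absolute value.*

The bound does not depend on the common level of the $\delta_s$, and it has no remainder term.

## 3 Harmonization and logistic regression

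We now take $g(x)=1/(1+e^{-x})$ in (1) and write $p_i=g(\vartheta^\top z_i)$. The number of subgroups is fixed and $N\to\infty$. We assume the following.

**(A1)** Each of $n_{k,1}/N$, $n_{k,0}/N$ and $n_{k,e}/N$ has a positive limit.

**(A2)** Patients are independent, and the covariates have a fixed distribution within each study and subgroup. The discrete covariates take values in a finite set of integer vectors. Given these, the remaining $d\ge0$ covariates have a bounded density on $[0,1]^d$.

**(A3)** The limiting information matrix of the RCT-only logistic model is nonsingular.

No overlap between the RCT and EC covariate distributions is required. We write $z_i=(u_i,x_i)$ for the integer and continuous coordinates, and $S=(S^u,S^x)$ accordingly. The coefficient of $x_i$ is $\beta^x$.

Let $\mu_{k,t}(X)=g(\nu_k+\eta_kt+\beta^\top X)$. The efficient RCT-only estimator of $\theta_k$ has the linear term

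$$
\varphi^{(r)}_k=\frac{\sum_{i\in(k,1)\cup(k,0)}\{\mu_{k,1}(X_i)-\mu_{k,0}(X_i)-\theta_k\}}{n_{k,1}+n_{k,0}}
+\frac{\sum_{i\in(k,1)}(Y_i-p_i)}{n_{k,1}}-\frac{\sum_{i\in(k,0)}(Y_i-p_i)}{n_{k,0}},
$$

where $(k,t)$ denotes the RCT patients in subgroup $k$ and arm $t$. Define

$$
L_k=\sum_ia_{ki}(Y_i-p_i),\qquad a_{ki}=1\{i\in(k,0)\}-b_k^\top z_i,
$$

where $b_k$ solves $\sum_iE\{a_{ki}\,p_i(1-p_i)z_i\}=0$. With the EC data, the efficient linear term is $\varphi_k^{(r+e)}=\varphi_k^{(r)}+L_k/n_{k,0}$.

Let $V^{(r)}$ and $V^{(r+e)}$ be the limits of $N\operatorname{Var}(\varphi^{(r)})$ and $N\operatorname{Var}(\varphi^{(r+e)})$. These are the information bounds without and with the EC data, and $V^{(r+e)}_{kk}<V^{(r)}_{kk}$ for every $k$. We use a covariate-adjusted baseline.

**(A4)** The baseline is unbiased, and $E\|\tilde\theta-\theta-\varphi^{(r)}\|^2=o(1/N)$.

Section S4 verifies these facts and constructs such a baseline. The primary estimate is $\hat\theta^{(r)}=\pi^\top\tilde\theta$. If the protocol specifies another unbiased RCT-only estimate, we add its difference from $\pi^\top\tilde\theta$ to every coordinate of the baseline. This changes neither the bias nor the estimated differences between subgroups.

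### 3.1 Efficient estimators with negligible bias

When $d\ge1$, the statistic $S$ almost surely determines all the outcomes, and (2) returns the baseline. We therefore replace conditioning by a polynomial projection.

Partition $\mathbb R^d$ into cubes of side $1/N$. Given $Z$, two outcome vectors $y\in\{0,1\}^N$ belong to the same *cell* if they have the same $S^u$ and their values of $S^x$ lie in the same cube. For an integer $D\ge1$, let $\Pi$ be the unweighted least squares projection onto the functions of $y$ that are polynomials of degree at most $D$ in $S^x$ on each cell. Define

$$
\hat\theta^D_k=\tilde\theta_k+\frac{C_k-\Pi C_k}{n_{k,0}}.\tag{4}
$$

When $d=0$, (4) equals (2). The average conditional entropy of the outcomes is

$$
H=\lim_{N\to\infty}\frac1N\sum_iE\{-p_i\log p_i-(1-p_i)\log(1-p_i)\}.
$$

**Proposition 4.** *Assume (A1)–(A4).*

*(a) The estimator $\hat\theta^D$ is harmonized. If $d=0$, its added bias is zero. If $d\ge1$, the added bias of each coordinate is at most $e/(D+1)!$ in absolute value, for every design and every $\vartheta$ with $\|\beta^x\|_1\le N$.*

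*(b) Suppose that $d=0$, or that $D=O(e^{rN})$ for some $0<r<H/d$. Then*

$$
E\|\hat\theta^D-\theta-\varphi^{(r+e)}\|^2=o(1/N).
$$

*In particular, $\sqrt N(\hat\theta^D-\theta)$ converges in distribution to $\mathcal N(0,V^{(r+e)})$.*

The bound in (a) is uniform in $\delta$. With $D=\lceil e^{rN}\rceil$ and $r<H/d$, the estimator is efficient, and its added and ordinary biases are at most $\exp(-e^{rN})$ for large $N$. The analyst does not need to know $H$. For example, $D=\lceil e^{N/\log N}\rceil$ gives efficiency at every parameter value.

### 3.2 The limits of bias reduction

For the converse we need a second entropy. For an RCT patient in subgroup $k$, let $M_i$ be the sum of two conditionally independent Bernoulli variables with means $\mu_{k,0}(X_i)$ and $\mu_{k,1}(X_i)$. For an external control, let $M_i=Y_i$. Let $H^+$ be the limiting average conditional entropy of the $M_i$. If $\kappa$ is the limiting fraction of patients who are in the RCT, then

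$$
H\le H^+\le H+\kappa\log2.
$$

**Proposition 5.** *Assume (A1)–(A4) and $d\ge1$. Let $\Theta$ be a neighborhood of the true parameter. Let $\hat\theta_k$ be any sequence of estimators, harmonized or not, whose second moments are bounded under the true distribution.*

*(a) Let $r>H/d$. Suppose that the absolute added bias is at most $\exp(-e^{rN})$ throughout $\Theta$, for almost every design. Then $E|\hat\theta_k-\tilde\theta_k|\le e^{-cN}$ for some $c>0$ and all large $N$.*

*(b) Let $r>H^+/d$. Suppose that $|E(\hat\theta_k)-\theta_k|\le\exp(-e^{rN})$ throughout $\Theta$, for all covariate distributions of the form (A2). Then $\liminf N\operatorname{Var}(\hat\theta_k)\ge V^{(r)}_{kk}$.*

*(c) If the bias in (b) is exactly zero, then $\operatorname{Var}(\hat\theta_k)\ge\operatorname{Var}(\varphi_k^{(r)})$ at every sample size.*

Propositions 4 and 5(a) give a sharp threshold. For $r<H/d$, an added bias of $\exp(-e^{rN})$ is compatible with the full efficiency gain. For $r>H/d$, it forces the estimator to agree with the RCT-only baseline up to an exponentially small error.

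The constant has a simple interpretation. About $e^{HN}$ typical outcome vectors give distinct values of $S^x$ in a $d$-dimensional region of polynomial size. Polynomials begin to separate these values at degree $e^{HN/d}$.

## 4 Discussion

For binary outcomes, harmonization requires neither a small distortion nor large subgroups. With stratified data, the estimator (2) is easy to compute, exactly unbiased, and nearly attains the Cramér–Rao bound. With continuous covariates, exact unbiasedness and an efficiency gain are incompatible, although the necessary bias is far too small to affect an analysis.

Our results have three limitations. First, the threshold $H/d$ is exact for the added bias, which conditions on the design. For the ordinary bias we establish the doubly exponential order, but only locate the exponent between $H/d$ and $H^+/d$. These values are close when most patients are external. Second, with continuous covariates (4) is an existence result, and we do not give an efficient algorithm for it. Third, Section 3 assumes a fixed number of subgroups and a correctly specified logistic model.

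## Supplementary Material

### S1 Proof of Proposition 1

Given $Z$, the outcomes form an exponential family with complete sufficient statistic $S$. The equality $E(R_k\mid Z)=0$ follows from iterated expectations. The sum $\sum_kC_k$ is the total of all outcomes minus the treated and external totals, so it is a linear function of $S$. Hence $\sum_kR_k=0$. Since $\pi_k/n_{k,0}=1/n_{\cdot,0}$, this proves (a).

The treated totals are coordinates of $S$. For the difference-in-means baseline we therefore have $\hat\theta^c=E(\tilde\theta\mid S,Z)$, and (b) follows from the Lehmann–Scheffé theorem.

For normal outcomes, $E(C_k\mid S,Z)/n_{k,0}$ is the least squares fitted value. Without covariates it equals the pooled control mean minus $Q_k\hat\delta$, where $Q_k=n_{k,e}/(n_{k,0}+n_{k,e})$. Thus $\hat\theta^c$ is harmonized and differs from the pooled estimator by a multiple of $(Q_1,\dots,Q_K)$. These two properties determine the BD estimator, which proves (c). ∎

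### S2 Proof of Proposition 2

**Upper bound.** Put $R=A-E(A\mid S)$, so that $G(c)=\operatorname{Var}(c^\top R)$. This is at most the residual variance of the best affine approximation of $c^\top A$ by $S$, which is

$$
\min_{t,\,t_1,\dots,t_J}\sum_s\{(c_s-t-t_s)^2a_s+t_s^2b_s\}=\Gamma_v(c).
$$

The centered coordinates of $S$ are the scores, so the variance of this affine approximation is the Cramér–Rao bound.

**Lower bound.** We construct an unbiased estimator of zero from the cross-products of Mantel and Haenszel (1959). Define the centered variables

$$
f_s=\frac{A_s(m_s-B_s)}{n_sp_s\,m_s(1-q_s)}-1,\qquad f'_s=\frac{B_s(n_s-A_s)}{m_sq_s\,n_s(1-p_s)}-1.
$$

Binomial moments give

$$
\begin{aligned}
\alpha_s&:=\operatorname{Var}f_s=\Big(1+\frac{1-p_s}{n_sp_s}\Big)\Big(1+\frac{q_s}{m_s(1-q_s)}\Big)-1,\\
\alpha'_s&:=\operatorname{Var}f'_s=\Big(1+\frac{p_s}{n_s(1-p_s)}\Big)\Big(1+\frac{1-q_s}{m_sq_s}\Big)-1,\\
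\kappa_s&:=-\operatorname{Cov}(f_s,f'_s)=1-\Big(1-\frac1{n_s}\Big)\Big(1-\frac1{m_s}\Big)\ge0.
\end{aligned}
$$

Consequently

$$
\operatorname{Var}(f_s-f'_s)=\alpha_s+\alpha'_s+2\kappa_s=\frac1{w_s},\qquad \operatorname{Cov}(A_s,f_s-f'_s)=(1-p_s)+p_s=1.
$$

For $s\ne t$, let $U_{st}=(1+f_s)(1+f'_t)-(1+f'_s)(1+f_t)$. The common odds ratio makes the denominators of the two products equal. Thus $U_{st}$ is a constant multiple of the statistic

$$
A_s(m_s-B_s)B_t(n_t-A_t)-B_s(n_s-A_s)A_t(m_t-B_t).
$$

This statistic has mean zero throughout the model, so completeness gives $E(U_{st}\mid S)=0$. With $\bar c=\sum_sw_sc_s/\Omega$, set

$$
\begin{aligned}
U&=\frac1\Omega\sum_{s<t}w_sw_t(c_s-c_t)U_{st}\\
&=\sum_sw_s(c_s-\bar c)(f_s-f'_s)+\frac1\Omega\sum_{s<t}w_sw_t(c_s-c_t)(f_sf'_t-f'_sf_t).
\end{aligned}
$$

By independence of the strata, the quadratic terms are uncorrelated with one another, with the linear terms, and with $A$. It follows that

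$$
\operatorname{Cov}(c^\top R,U)=\operatorname{Cov}(c^\top A,U)=\Gamma_w(c).
$$

The variance of $f_sf'_t-f'_sf_t$ is $\alpha_s\alpha'_t+\alpha'_s\alpha_t-2\kappa_s\kappa_t$. This is at most $(\alpha_s+\alpha'_s)(\alpha_t+\alpha'_t)\le1/(w_sw_t)$. Therefore

$$
\rho:=\max_{s\ne t}\,w_sw_t(\alpha_s\alpha'_t+\alpha'_s\alpha_t-2\kappa_s\kappa_t)\le1.
$$

Using $\sum_{s<t}w_sw_t(c_s-c_t)^2=\Omega\,\Gamma_w(c)$, we obtain $\operatorname{Var}U\le(1+\rho/\Omega)\Gamma_w(c)$. The Cauchy–Schwarz inequality now gives $G(c)\ge\Omega\,\Gamma_w(c)/(\Omega+\rho)$.

Finally, $v_s\le n_sm_s/\{4(n_s+m_s)\}$, so $v_s/w_s\le1+\sinh^2(\delta/2)/(n_s+m_s)$. This proves the last inequality. ∎

### S3 Proof of Proposition 3

For $0\le\lambda\le1$, let $P_\lambda$ be the law (3) tilted by $\exp(-\lambda\sum_s\delta_sx_s)$. The estimator uses $P_0$, and the true conditional law is $P_1$. Hence

$$
E(R_k\mid S)=-\int_0^1\sum_s\delta_s\operatorname{Cov}_\lambda(C_k,A_s)\,d\lambda.
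$$

We use two known facts. A noncentral hypergeometric variable is distributed as a sum of independent Bernoulli variables (Kou and Ying 1996). Independent Bernoulli variables have nonpositive covariances conditionally on their sum (Joag-Dev and Proschan 1983).

Under $P_\lambda$ we can therefore represent each $A_s$ as a sum of at most $n_s$ Bernoulli variables, with all pairwise covariances nonpositive and the grand total fixed. This gives $\operatorname{Var}_\lambda C_k\le n_{k,0}/4$.

The covariance $\operatorname{Cov}_\lambda(C_k,A_s)$ is nonpositive for strata outside subgroup $k$. It is nonnegative for strata inside, because $C_k=\text{constant}-\sum_{j\ne k}C_j$. The two sets of covariances sum to $-\operatorname{Var}_\lambda C_k$ and $\operatorname{Var}_\lambda C_k$ respectively. The integrand is therefore at most $(\max\delta_s-\min\delta_s)\,n_{k,0}/4$ in absolute value. ∎

### S4 Proof of Proposition 4

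From here on, $C$ and $c$ are positive constants that do not depend on $N$, and $\bar d$ is the dimension of $z_i$.

**Information bounds.** The tangent space is spanned by the coordinates of $S-E(S\mid Z)$ and the scores for the covariate distributions. Differentiating $\theta_k$ shows that $\varphi_k^{(r)}$ is a gradient, and it lies in the tangent space of the RCT-only model. The variable $L_k$ is orthogonal to every score of the full model, and $\varphi_k^{(r)}+L_k/n_{k,0}$ is a sum of such scores. Thus $\varphi_k^{(r)}$ and $\varphi_k^{(r+e)}$ are the canonical gradients of the two models (Bickel et al. 1993). Their variances differ by $\operatorname{Var}(L_k)/n_{k,0}^2$.

Assumption (A3) implies that the full information matrix is also nonsingular in the limit, so $b_k$ converges. Suppose that the limiting $a_{ki}$ vanished almost surely. By (A3), on the RCT this forces $b_k^\top z=1\{W=k\}(1-T)+b_\delta E$ for a scalar $b_\delta$. The external controls in subgroup $k$ then require $b_\delta=-1$, while those in another subgroup require $b_\delta=0$. This contradiction gives $V_{kk}^{(r+e)}<V_{kk}^{(r)}$.

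**A baseline satisfying (A4).** We use cross-estimation, as in Wager et al. (2016). Split each group $(k,t)$ into two halves. Fit the RCT-only logistic model to one half of the trial, using fitted values of $1/2$ if the maximum likelihood estimate does not exist uniquely. Put

$$
\hat f_k=\frac{n_{k,0}\hat\mu_{k,1}+n_{k,1}\hat\mu_{k,0}}{n_{k,0}+n_{k,1}}.
$$

In the other half, compute the difference between the arm means of $Y-\hat f_k(X)$ in subgroup $k$. Exchange the halves and average.

Conditionally on the half used for fitting, each difference has mean $\theta_k$. If the true regression functions are used in $\hat f_k$, the average equals $\theta_k+\varphi_k^{(r)}$, up to a negligible term when group sizes are odd. The fitted functions are bounded and consistent, so their estimation contributes a term with mean zero and variance $o(1/N)$.

**Part (a).** The sum $\sum_kC_k$ is constant on cells, so it is fixed by $\Pi$. This gives harmonization. The case $d=0$ is Proposition 1.

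Let $d\ge1$ and $R=C_k-\Pi C_k$. In a cell $\mathcal C$, choose $y_0$ of smallest conditional probability. Then

$$
P(y\mid Z)=P(y_0\mid Z)e^{\xi(y)},\qquad \xi(y)=(\beta^x)^\top\{S^x(y)-S^x(y_0)\}\in[0,1].
$$

On $\mathcal C$, the function $R$ is orthogonal to the degree $D$ Taylor polynomial of $e^\xi$. The Taylor remainder is at most $e/(D+1)!$. Since $I-\Pi$ is a contraction on each cell, the Cauchy–Schwarz inequality gives $\sum_{\mathcal C}|R|\le|\mathcal C|\,n_{k,0}$. Therefore

$$
\Big|\sum_{y\in\mathcal C}R(y)P(y\mid Z)\Big|\le P(\mathcal C\mid Z)\,\frac{e\,n_{k,0}}{(D+1)!}.
$$

Summing over cells proves (a).

**Part (b).** Fix $k$ and write $L=L_k$ and $a_i=a_{ki}$. The difference $C_k-L$ is affine in $S$ given $Z$, so $C_k-\Pi C_k=L-\Pi L$. By (A4), it suffices to prove

$$
E(\Pi L)^2=O(N^{7/8}).\tag{S1}
$$

We use a second-moment Fourier argument of the kind used for random subset sums (Borgs et al. 2001). After a change of basis, which does not alter the cells, the possible values of the $u_i$ generate the lattice $\mathbb Z^{\bar d-d}$.

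Choose $r'>r$ and $H'$ with $dr'<H'<H$. Set

$$
\varepsilon=e^{-r'N},\qquad I=1\{P(Y\mid Z)\le e^{-H'N}\}.
$$

The variable $-\log P(Y\mid Z)$ is a sum of bounded independent terms with total mean $NH+o(N)$. Hoeffding's inequality gives $P(I=0)\le e^{-cN}$.

Let $S_\varepsilon=(S^u,S^x+\varepsilon G)$, where $G$ is an independent standard normal vector. For a function $\Lambda$ of $(Y,Z)$, let $\rho_\Lambda$ be the density of the signed measure $\mathcal A\mapsto E(\Lambda\,1\{S_\varepsilon\in\mathcal A\}\mid Z)$. Densities, norms and volumes refer to counting measure times Lebesgue measure.

Let $Y'$ be a conditionally independent copy of $Y$ given $Z$, and use primes for quantities computed from it. Then

$$
E\|\rho_\Lambda\|_2^2=E(\Lambda\Lambda'\Phi),\qquad \Phi=1\{S^u=S'^u\}\,\gamma(S^x-S'^x),
$$

where $\gamma$ is the $\mathcal N(0,2\varepsilon^2I_d)$ density. Steps 1 and 2 prove that

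$$
E\|\rho_I\|_2^2\le C,\qquad E\|\rho_{LI}\|_2^2\le CN^{-\bar d/2}.\tag{S2}
$$

If $d=0$, take $I=1$ and $S_\varepsilon=S$. In that case only the compact frequency region of Step 2 is needed for (S2), and there are no boundary terms in Step 3.

*Step 1: exceptional pairs.* Let $\Delta_i=Y_i-Y'_i$ and $h=\sum_i|\Delta_i|$. For a small $c_0>0$ we have $P(h<c_0N)\le e^{-cN}$. The diagonal contributes

$$
E(\Phi I\,1\{h=0\})\le C\varepsilon^{-d}e^{-H'N}\le e^{-cN}.
$$

Given $Y$, $Y'$ and all the $u_i$, the $x_i$ are independent, with densities from a fixed finite list of bounded densities. If $h\ge1$, we can integrate out the first $x_i$ with $\Delta_i\ne0$. This gives $E(\Phi\,1\{h\ge1\})\le C$ and proves the first bound in (S2).

Let $\mathcal B=\{II'=0\}\cup\{h<c_0N\}$. Changing one $x_i$ changes $\log P(Y\mid Z)$ and $\log P(Y'\mid Z)$ by at most $C$. Enlarge $\mathcal B$ by allowing every value of the selected $x_i$. The enlarged event does not depend on that variable, and it still has probability at most $e^{-cN}$ by Hoeffding's inequality. The same integration therefore gives $E(\Phi\,1\{h\ge1\}1_{\mathcal B})\le Ce^{-cN}$. Since $|L|\le CN$,

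$$
E\|\rho_{LI}\|_2^2=E(LL'\Phi\,1\{h\ge c_0N\})+O(e^{-cN}).
$$

*Step 2: Fourier inversion.* We have

$$
\Phi=(2\pi)^{-\bar d}\int e^{-\varepsilon^2|\xi^x|^2}e^{\mathrm i\xi^\top(S-S')}\,d\xi,
$$

where $\xi=(\xi^u,\xi^x)$ ranges over $[-\pi,\pi]^{\bar d-d}\times\mathbb R^d$.

First consider $|\xi^x|>1$. Condition as in Step 1 and expand $LL'$ into $N^2$ terms. Each term contains at least $h-2$ characteristic functions of densities from the finite list. These functions are square integrable, and their moduli are bounded by some $\varrho<1$ on $|\xi^x|>1$. This region contributes at most $CN^2\varrho^{c_0N-4}$.

On the compact region $|\xi^x|\le1$, we can drop $1\{h\ge c_0N\}$ at an exponentially small cost. Write $\ell_i=a_i(Y_i-p_i)$ and $e_i=\exp(\mathrm i\,\xi^\top z_i\Delta_i)$, and put

$$
\psi_i=Ee_i=1-2E\{p_i(1-p_i)(1-\cos\xi^\top z_i)\},\qquad \sigma_i=E(\ell_ie_i),\qquad \tau_i=E(\ell_i\ell'_ie_i).
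$$

Independence across patients gives

$$
\chi(\xi):=E\big(LL'e^{\mathrm i\xi^\top(S-S')}\big)=\sum_{i\ne j}\sigma_i\bar\sigma_j\prod_{l\ne i,j}\psi_l+\sum_i\tau_i\prod_{l\ne i}\psi_l.
$$

Here $0\le\psi_i\le1$, and $\sum_i(1-\psi_i)\ge cN|\xi|^2$ on the compact region. Near zero, this follows from nonsingularity of the information matrix. Away from zero, it follows by compactness. Indeed, if $\xi^\top z_i\in2\pi\mathbb Z$ almost surely in every group, then $\xi^x=0$ by (A2), and $\xi^u=0$ because the $u_i$ generate the lattice.

Thus $\chi$ is exponentially small outside any fixed neighborhood of zero. Near zero, Taylor expansion gives

$$
\sigma_i=\mathrm i\,\xi^\top E\{a_ip_i(1-p_i)z_i\}+O(|\xi|^2),\qquad \tau_i=O(|\xi|^2),\qquad \psi_i=1+O(|\xi|^2).
$$

The linear terms sum to zero by the definition of $b_k$, so $\sum_i\sigma_i/\psi_i=O(N|\xi|^2)$. Hence

$$
|\chi(\xi)|\le C(N^2|\xi|^4+N|\xi|^2)e^{-cN|\xi|^2}.
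$$

The integral of this bound is $O(N^{-\bar d/2})$, which completes the proof of (S2).

*Step 3: level sets.* The variable $S_\varepsilon$ lies within $\sqrt N\log N$ of $E(S\mid Z)$ in every coordinate, except with probability $O(e^{-c\log^2N})$. Applying the Cauchy–Schwarz inequality on this box and using (S2), we get

$$
E\|\rho_{LI}\|_1\le C(\log N)^{\bar d/2}.
$$

Let $F$ be any function in the range of $\Pi$, possibly depending on $Z$. Extend it to each occupied cube by a representing polynomial, and by zero elsewhere. Let $\mathcal A=\{F>t\}$. Let $\mathcal T$ be the set of points within distance $N\varepsilon$ of the boundary of an occupied cube, or of the zero set of $F-t$ within such a cube. Cubes on which $F-t$ is the zero polynomial contribute only their boundaries.

We use the following bound of Wongkew (1993). For a nonzero polynomial of degree at most $D$ on $\mathbb R^d$ and $s\le1/D$, the points of a unit ball within distance $s$ of its zero set have volume at most $C_dDs$. There are at most $N^C$ cells, so

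$$
\operatorname{vol}(\mathcal T)\le N^CD\varepsilon\le e^{-cN},
$$

uniformly in $F$ and $t$.

If $|G|\le N$ and $S_\varepsilon\notin\mathcal T$, then $1_{\mathcal A}(S)=1_{\mathcal A}(S_\varepsilon)$. It follows that

$$
|E\{L1_{\mathcal A}(S)\mid Z\}|\le\|\rho_{LI}\|_1+CN\big\{P(I=0\mid Z)+P(|G|>N)+e^{-cN}\|\rho_I\|_2\big\}.
$$

Call the right-hand side $\Xi$. It does not depend on $F$ or $t$, and $E\Xi\le C(\log N)^{\bar d/2}$.

*Step 4: conclusion.* Let $\tilde P$ be the conditional law that has the true cell probabilities and is uniform within each cell. Its likelihood ratio to the true conditional law is $1+O(1/N)$, and $\Pi$ is an orthogonal projection in $L^2(\tilde P)$. With $F=\Pi L$, this gives

$$
EF^2\le CEL^2\le CN,\qquad EF^2\le C\{|E(LF)|+1\}.
$$

Let $F_\lambda$ be $F$ truncated to $[-\lambda,\lambda]$, with $\lambda=N^{3/4}$. Then $F_\lambda=\int_0^\lambda(1\{F>t\}-1\{-F>t\})\,dt$, so Step 3 gives $|E(LF_\lambda)|\le2\lambda E\Xi$. Since $EL^4\le CN^2$, the Hölder and Chebyshev inequalities give

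$$
|E\{L(F-F_\lambda)\}|\le\|L\|_4\|F\|_2\,P(|F|>\lambda)^{1/4}\le CN^{7/8}.
$$

This proves (S1). The normal limit follows from the central limit theorem for $\varphi^{(r+e)}$. ∎

### S5 Proof of Proposition 5

The first lemma is in the spirit of Turán's inequality for exponential sums (see Nazarov 1993).

**Lemma S1.** *Fix $\tau,A>0$ and $0<r'<r$, and put $\varepsilon=e^{-r'N}$. Consider finitely many $s_l\in\mathbb R^{\bar d}$ with $|s_l|\le AN$ and real $c_l$ such that*

$$
\Big|\sum_lc_le^{t^\top s_l}\Big|\le e^{AN}\exp(-e^{rN})\qquad\text{for }\|t\|_\infty\le\tau.
$$

*For all $N$ larger than a bound depending only on the fixed constants, and every $j$,*

$$
|c_j|\le\sum_{l\ne j:\ |s_l-s_j|<\varepsilon}|c_l|+e^{-N^2}\Big(1+\sum_l|c_l|\Big).
$$

*Proof.* For an integer $n\ge N$, define

$$
\Psi(s)=c_1\frac{n^2}{N^2}\sum_{m=1}^{\bar d}\{\cosh(\tau s^{(m)}/n)-1\}.
$$

For a small constant $c_1$, we have $c_1\tau^2|s|^2/(2N^2)\le\Psi(s)\le4$ on $|s|\le2AN$. Put $\zeta=\tau\varepsilon\sqrt{c_1/2}/N$ and $n=\lceil4N^2/\zeta\rceil$. With $\mathsf T_n$ the Chebyshev polynomial, let

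$$
Q(s)=\frac{\mathsf T_n\big(1+\{\zeta^2-\Psi(s)\}/2\big)}{\mathsf T_n(1+\zeta^2/2)}.
$$

Then $Q(0)=1$, and $|Q|\le1$ on $|s|\le2AN$. If also $|s|\ge\varepsilon$, the argument in the numerator lies in $[-1,1]$. In that case $|Q(s)|\le2e^{-n\zeta/2}\le e^{-N^2}$.

The absolute coefficients of $\mathsf T_n$ sum to at most $3^n$. Hence $Q$ is a linear combination of functions $e^{t^\top s}$ with $\|t\|_\infty\le\tau$, whose absolute coefficients sum to at most $e^{Cn\log n}$. Since $n=O(N^3e^{r'N})$,

$$
\Big|\sum_lc_lQ(s_l-s_j)\Big|\le e^{CN+Cn\log n}\exp(-e^{rN})\le e^{-N^2}.
$$

Separating the term $l=j$ proves the lemma. ∎

We apply the lemma in two experiments.

*Experiment I* is the observed experiment. Here we put $M_i=Y_i$ and $H^*=H$.

*Experiment II* gives every RCT patient two conditionally independent potential outcomes $Y_i(0)$ and $Y_i(1)$, with means $\mu_{k,0}(X_i)$ and $\mu_{k,1}(X_i)$. An independent uniform permutation within each study and subgroup then determines the order of the patients and their arms. This generates the observed data with the correct distribution. In this experiment, $Z$ denotes the covariates before the permutation. The statistic $S$ is summed over both potential outcomes of the RCT patients and over the EC outcomes. We put $M_i=Y_i(0)+Y_i(1)$ in the RCT, $M_i=Y_i$ in the EC data, and $H^*=H^+$.

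In both experiments $S^x=\sum_iM_ix_i$, and $\omega=(M,S^u)$ is sufficient given $Z$. It has at most $e^{CN}$ values, and

$$
P_{\vartheta+t}(\omega\mid Z)=P_\vartheta(\omega\mid Z)\,\frac{e^{t^\top S(\omega)}}{E_\vartheta(e^{t^\top S}\mid Z)}.\tag{S3}
$$

**Lemma S2.** *In either experiment, let $f=f(\omega,Z)$ satisfy $Ef^2\le C$. Suppose that, almost surely, $|E(f\mid Z)|\le e^{CN}\exp(-e^{rN})$ throughout $\Theta$, where $r>H^*/d$. Then $E|f|\le e^{-cN}$ for large $N$. If instead $E(f\mid Z)=0$ throughout $\Theta$, then $f=0$ almost surely, at every sample size.*

*Proof.* Choose $H^*<H''<dr'<dr$ and put $\varepsilon=e^{-r'N}$. Call $\omega$ *typical* if $P(\omega\mid Z)\ge e^{-H''N}$. Apply Hoeffding's inequality to $\log P(M\mid Z)$, and note that $S^u$ takes only polynomially many values. This shows that $\omega$ is typical except with probability at most $e^{-cN}$.

Call $\omega$ *crowded* if some typical $\omega'\ne\omega$ satisfies $|S(\omega')-S(\omega)|\le2\varepsilon$. For large $N$, such a pair has the same $S^u$ and hence different $M$. Let $\omega'$ now be a conditionally independent copy of $\omega$. Integrating out one $x_i$ with $M_i\ne M'_i$, as in Step 1 of Section S4, gives

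$$
P(\omega\text{ is crowded})\le e^{H''N}P(M\ne M',\ |S^x-S'^x|\le2\varepsilon)\le Ce^{H''N}\varepsilon^d\le e^{-cN}.
$$

Call $\omega$ *good* if it is typical and not crowded. By (S3), Lemma S1 applies to the coefficients $f(\omega,Z)P(\omega\mid Z)$ and the points $S(\omega)$. We sum its conclusion over the good values.

Distinct good values are more than $2\varepsilon$ apart, so each neighboring value is counted at most once. Every such neighbor is crowded. Therefore

$$
E(|f|\,1_{\rm good})\le E(|f|\,1_{\rm crowded})+e^{CN-N^2}(1+E|f|).
$$

The Cauchy–Schwarz inequality bounds the contribution of all values that are not good, and gives $E|f|\le e^{-cN}$.

For the last claim, the map $\omega\mapsto S(\omega)$ is almost surely injective. Distinct exponentials are linearly independent on an open set, so (S3) forces $f=0$. ∎

**Part (a).** Apply Lemma S2 in Experiment I to $f=\hat\theta_k-\tilde\theta_k$.

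**Parts (b) and (c).** Work in Experiment II. Let $R=\hat\theta_k-(\bar Y_{k,1}-\bar Y_{k,0})$, and let $b$ be the assumed bound on the ordinary bias. Then $|ER|\le b$ for all the parameters and covariate distributions under consideration.

We first pass to a conditional bound by polarization, as in Halmos (1946). The function $E(R\mid Z)$ is symmetric within each study and subgroup. For a symmetric $n$-linear form $\mathcal F$ and densities $f_1,\dots,f_n$,

$$
\mathcal F(f_1,\dots,f_n)=\frac1{n!}\sum_{\mathcal J\subset\{1,\dots,n\}}(-1)^{n-|\mathcal J|}\mathcal F(f_{\mathcal J},\dots,f_{\mathcal J}),\qquad f_{\mathcal J}=\sum_{i\in\mathcal J}f_i.
$$

The class of bounded densities is convex. A bound on the diagonal of $\mathcal F$ therefore extends to all arguments, at the cost of a factor $2^nn^n/n!\le(2e)^n$. Apply this in each study and subgroup. The integral of $E(R\mid Z)$ against any product of bounded densities is then at most $(2e)^Nb$ in absolute value.

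By Lebesgue differentiation, $|E(R\mid Z)|\le(2e)^Nb$ almost everywhere. Continuity in the parameter allows the same null set to be used throughout $\Theta$.

By sufficiency, $f=E(R\mid\omega,Z)$ does not depend on the parameter. Lemma S2 gives $E|f|\le e^{-cN}$ in case (b), and $f=0$ in case (c).

Define $\varphi^+$ from $\varphi_k^{(r)}$ as follows. For $t=0,1$, replace the sum $\sum_{i\in(k,t)}(Y_i-p_i)$ by the sum of $Y_i(t)-\mu_{k,t}(X_i)$ over *all* RCT patients in subgroup $k$, keeping the denominators. The conditional mean of $\varphi^+$ given the observed data is $\varphi_k^{(r)}$. Moreover, $\varphi^+$ is bounded and is a function of $(\omega,Z)$, because the subgroup total of the $Y_i(1)$ is a coordinate of $S^u$. Hence

$$
|E(R\varphi_k^{(r)})|=|E(R\varphi^+)|=|E(f\varphi^+)|\le CE|f|.
$$

Finally, $\bar Y_{k,1}-\bar Y_{k,0}-\theta_k-\varphi_k^{(r)}$ is the difference between the two arm means of one function of the covariates. It is uncorrelated with $\varphi_k^{(r)}$. Consequently

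$$
\operatorname{Cov}(\hat\theta_k,\varphi_k^{(r)})=\operatorname{Var}(\varphi_k^{(r)})+O(E|f|).
$$

The Cauchy–Schwarz inequality proves both (b) and (c). ∎

## References

Barber, R. F. and Janson, L. (2022). Testing goodness-of-fit and conditional independence with approximate co-sufficient sampling. *Annals of Statistics* 50, 2514–2544.

Bickel, P. J., Klaassen, C. A. J., Ritov, Y. and Wellner, J. A. (1993). *Efficient and Adaptive Estimation for Semiparametric Models*. Johns Hopkins University Press.

Borgs, C., Chayes, J. and Pittel, B. (2001). Phase transition and finite-size scaling for the integer partitioning problem. *Random Structures and Algorithms* 19, 247–288.

Halmos, P. R. (1946). The theory of unbiased estimation. *Annals of Mathematical Statistics* 17, 34–43.

Hirji, K. F., Mehta, C. R. and Patel, N. R. (1987). Computing distributions for exact logistic regression. *Journal of the American Statistical Association* 82, 1110–1117.

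Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. *Annals of Statistics* 11, 286–295.

Kou, S. G. and Ying, Z. (1996). Asymptotics for a 2×2 table with fixed margins. *Statistica Sinica* 6, 809–829.

Lehmann, E. L. and Scheffé, H. (1950). Completeness, similar regions, and unbiased estimation: Part I. *Sankhyā* 10, 305–340.

Li, S., Gilbert, P. B., Duan, R. and Luedtke, A. (2023). Data fusion using weakly aligned sources. arXiv:2308.14836.

Liu, B., Thomas, L., Holman, R. R. and Li, F. (2025). Leveraging external controls in clinical trials: estimands, estimation, assumptions. arXiv:2503.21081.

Mantel, N. and Haenszel, W. (1959). Statistical aspects of the analysis of data from retrospective studies of disease. *Journal of the National Cancer Institute* 22, 719–748.

Nazarov, F. L. (1993). Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. *Algebra i Analiz* 5(4), 3–66.

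Pierce, D. A. and Peters, D. (1999). Improving on exact tests by approximate conditioning. *Biometrika* 86, 265–277.

Portnoy, S. (1977). Asymptotic efficiency of minimum variance unbiased estimators. *Annals of Statistics* 5, 522–529.

Rosenman, E., Basse, G., Owen, A. and Baiocchi, M. (2020). Combining observational and experimental datasets using shrinkage estimators. arXiv:2002.06708.

Schwartz, D., Saha, R., Ventz, S. and Trippa, L. (2023). Harmonized estimation of subgroup-specific treatment effects in randomized trials: the use of external control data. arXiv:2308.05073, version of January 2025.

Shan, J., Tu, Y., Wang, G., Ying, C. and Zhao, J. (2026). Beyond exchangeability: distribution-shift-aware integration of external control data in randomized trials. arXiv:2605.28785.

Wager, S., Du, W., Taylor, J. and Tibshirani, R. J. (2016). High-dimensional regression adjustments in randomized experiments. *Proceedings of the National Academy of Sciences* 113, 12673–12678.

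Wongkew, R. (1993). Volumes of tubular neighbourhoods of real algebraic varieties. *Pacific Journal of Mathematics* 159, 177–184.

Yao, Z. and Yin, G. (2026). Functional minimax adaptation for robust augmentation of randomized trials with external controls. arXiv:2612.21641.

Zelen, M. (1971). The analysis of several 2×2 contingency tables. *Biometrika* 58, 129–137.
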